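# A short proof of the topological classification of limit periodic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belotto da Silva and Espín Buendía proved that limit periodic sets of polynomial planar vector fields are, up to a homeomorphism of the sphere, connected semialgebraic sets of dimension at most one, and that every such semialgebraic set occurs. We give a short elementary proof of both statements. The first follows from Rolle's theorem, and the second from a compactness argument applied to a tree. Neither proof analyses a singular point of a vector field or of a curve.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$, and identify $\mathbb S^2$ with $\mathbb R^2\cup\{\infty\}$ by stereographic projection. Write $\hat\Gamma$ for the closure in $\mathbb S^2$ of a set $\Gamma\subset\mathbb R^2$. Convergence of compact sets means Hausdorff convergence. A *continuum* is a nonempty compact connected set, and a *limit cycle* is an isolated periodic orbit.

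A *polynomial family* $(X_\lambda)_{\lambda\in\Lambda}$ is a family of planar vector fields, parametrized by a real algebraic manifold, whose components are polynomials in $(x,y)$ and in local coordinates on $\Lambda$. A closed set $\Gamma\subset\mathbb R^2$ is a *limit periodic set* of the family if there are parameters $\lambda_n\to\lambda_0$ in $\Lambda$ and limit cycles $\gamma_n$ of $X_{\lambda_n}$ with $\gamma_n\to\hat\Gamma$ in $\mathbb S^2$.

**Theorem** (Belotto da Silva and Espín Buendía [2]).

**(a)** *If $\Gamma$ is a limit periodic set of a polynomial family, then some homeomorphism of $\mathbb S^2$ maps $\hat\Gamma$ onto a compact connected semialgebraic set of dimension $0$ or $1$.*

**(b)** *If $\Gamma\subset\mathbb R^2$ is a nonempty closed semialgebraic set of dimension $0$ or $1$ and $\hat\Gamma$ is connected, then $\Gamma$ is a limit periodic set of some polynomial family.*

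### Previous work

Limit periodic sets were introduced by Françoise and Pugh [5]. Panazzolo and Roussarie [8] described them when the singular points have nonzero first jet, and realized a segment as one. Belotto [1] realized the components of the intersection of an algebraic curve with a generic disc. The full theorem was proved in [2], and I know of no other proof in the literature.

Lion and Speissegger [7] proved that Hausdorff limits of Rolle leaves are definable in an o-minimal structure. This suggests another route to (a), but through a much deeper theorem, which we do not use.

### What is new

The contribution is the proof.

For (a), the proof in [2] shows that $\hat\Gamma$ is locally a star, by cases according to the type of singular point. It uses the finite sectorial decomposition of analytic vector fields and a separate discussion of non-isolated singularities. When $X_{\lambda_0}\equiv0$, it also monomializes an ideal on $\Lambda$. It then applies an extension theorem for homeomorphisms of plane graphs.

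Here we rescale the fields so that they converge to a nonzero field $(P,Q)$, and delete the curve $PQ=0$. One application of Rolle's theorem shows that what remains of the limit set is a finite union of monotone arcs. An explicit formula then gives the homeomorphism.

For (b), the proof in [2] finds local models for a family of algebraic curves, using Puiseux series, curve selection and normal forms. It then follows one component through these models, and treats the generic, non-generic and unbounded cases in turn.

Here we approximate the set by a tree, and shrink a region bounded by algebraic curves onto the tree. The outer boundary of that region is the limit cycle. There are no local models, and one construction covers all cases.

Several ingredients are borrowed. Lemma 3 is classical [9, Lemma 2, p. 20]. Our use of Rolle's theorem is in the spirit of Khovanskii [6]. Lemma 2 uses the vertical interpolation familiar from semialgebraic triangulation. The idea of perturbing $f^2$ by a product over cut points, with the help of a spanning tree and Sard's theorem, comes from [1, 2], and inversion is also used in [2]. The vector field (2) is Winkel's [10]. All four lemmas are proved below.

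### Standard facts

A *cell* will mean a point, an open interval of a vertical line, or the graph of a monotone (possibly constant) $C^1$ function on an open interval. A *polygonal graph* is a finite union of points and closed segments, subdivided so that its edges meet only at their ends.

Besides the basic theory of differential equations and Sard's theorem, we use the following textbook facts.

* **(F1)** A semialgebraic subset of the zero set of a nonzero polynomial on $\mathbb R^2$ is a finite disjoint union of semialgebraic cells [4, Chapters 2, 3 and 7].
* **(F2)** The Jordan curve theorem for smooth curves, and this consequence of it: a compact connected smooth surface with boundary $C\subset\mathbb R^2$ has an *outer* boundary circle, whose exterior is the unbounded component of $\mathbb R^2\setminus C$.
* **(F3)** The complement of a polygonal tree in the plane is connected [3, §4.2].

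## 2. Two preliminary lemmas

Call a compact set $K\subset\mathbb S^2$ a *cycle limit* if $K=\lim\gamma_n$, where the $\gamma_n$ are limit cycles of polynomial vector fields $X_n$ of bounded degree. As a limit of continua, $K$ is a continuum.

The fields $X_n$ are nonzero elements of a finite-dimensional vector space $V$. Dividing each by its norm does not change its orbits. After passing to a subsequence, we may therefore assume that
$$X_n\to X\not\equiv0\quad\text{in }V. \tag{1}$$

It follows that *a closed set $\Gamma\subset\mathbb R^2$ is a limit periodic set of some polynomial family if and only if $\hat\Gamma$ is a cycle limit.* In one direction, the degrees in a polynomial family are bounded near $\lambda_0$. In the other, use (1) and the family $\Lambda=V$, $X_\lambda=\lambda$.

**Lemma 1.** *Möbius transformations map cycle limits to cycle limits.*

*Proof.* This is clear for $z\mapsto az+b$, so it suffices to treat $w=1/z$. After translating $X_n$ and $\gamma_n$ by vectors tending to zero, we may assume that $0\notin\gamma_n$. If $\deg X_n\le d$, the equation $\dot z=X_n(z)$ becomes $\dot w=-w^2X_n(1/w)$. Since $1/w=\bar w/|w|^2$, multiplication by $|w|^{2d}$ gives a polynomial field of degree at most $2d+2$, with the same orbits in $\mathbb C\setminus\{0\}$. The image of $\gamma_n$ is a limit cycle of this field, and these images converge to the image of $K$. ∎

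**Lemma 2.** *Let $L\subset\mathbb R^2$ be a compact set that is a finite disjoint union of cells. There is a homeomorphism $\varphi$ of $\mathbb S^2$, fixing $\infty$, such that $\varphi(L)$ is a polygonal graph, and so is $\varphi(K)$ for every continuum $K\subset L$.*

*Proof.* Choose $M$ with $L\subset\{|y|<M\}$. The cells project to points and intervals of the $x$-axis. Let $a_1<\dots<a_m$ be these points together with the endpoints of these intervals. Each line $x=a_i$ meets $L$ in finitely many points and closed segments.

Over $(a_i,a_{i+1})$, the set $L$ consists of the graphs of continuous functions $u_1<\dots<u_k$, where $k\ge0$. They are bounded and monotone, so they extend continuously to $[a_i,a_{i+1}]$. Put $u_0=-M$ and $u_{k+1}=M$.

Let $v_j$ be the piecewise affine interpolant of $u_j$ at $a_i$, at $a_{i+1}$ and at their midpoint. Then $v_0<\dots<v_{k+1}$ on the open interval. For $a_i<x<a_{i+1}$, $0\le j\le k$ and $0\le t\le1$, define
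$$\varphi\bigl(x,\,(1-t)u_j(x)+tu_{j+1}(x)\bigr)=\bigl(x,\,(1-t)v_j(x)+tv_{j+1}(x)\bigr).$$
Do this for every $i$, and let $\varphi$ be the identity elsewhere.

The map $\varphi$ is a bijection of $\mathbb S^2$ and is continuous off the lines $x=a_i$. It is also continuous on these lines, because it moves a point by at most $\max_j|u_j(x)-v_j(x)|$, which tends to $0$ at both ends of each interval. So $\varphi$ is a homeomorphism, and $\varphi(L)$ is a polygonal graph.

Now let $K'=\varphi(K)$. Suppose that, on some edge of $\varphi(L)$, a point of $K'$ lies between two points not in $K'$. By connectedness, all of $K'$ lies between them, so $K'$ is a point or a segment. Otherwise $e\setminus K'$ is convex for every edge $e$, so $e\cap K'$ has at most two components. In both cases $K'$ is a polygonal graph. ∎

## 3. Proof of (a)

Let $K=\lim\gamma_n$ be a cycle limit, with $X_n\to X$ as in (1).

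**Lemma 3.** *An orbit of $X$ that meets $K$ is contained in $K$. A $C^1$ open arc $\sigma\subset\mathbb R^2$ that is everywhere transverse to $X$ contains at most one point of $K$.*

*Proof.* Let $p\in K\cap\mathbb R^2$, and choose $p_n\in\gamma_n$ with $p_n\to p$. The trajectories of $X_n$ through $p_n$ converge, on compact time intervals, to the trajectory of $X$ through $p$. This proves the first claim.

Suppose that $\sigma$ contains two points $p,q$ of $K$, and take a compact subarc $\sigma_0$ with $p$ and $q$ in its interior. For large $n$, the field $X_n$ is transverse to $\sigma_0$. By the same convergence of trajectories, $\gamma_n$ crosses $\sigma_0$ both near $p$ and near $q$.

The interior of $\gamma_n$ lies always to the left, or always to the right, of $X_n$, and $\det(X_n,\sigma_0')$ has constant sign. So a point moving along $\sigma_0$ either enters the interior at every crossing or leaves it at every crossing. Since entries and exits alternate, there is at most one crossing. This is a contradiction. ∎

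**Coordinates.** Since $X\not\equiv0$, some segment is transverse to $X$. Hence $K\ne\mathbb S^2$ by Lemma 3. By Lemma 1 we may assume that $K\subset\mathbb R^2$, and we choose $X_n\to X=(P,Q)$ as in (1) for this new set. After a rotation, $X$ is neither horizontal nor vertical at some point where it is nonzero. Thus
$$F=PQ\not\equiv0 .$$
Put $Z=\{F=0\}$.

**Leaves.** On the open set $\mathbb R^2\setminus Z$, consider the equation $dy/dx=Q/P$. Call the graphs of its maximal solutions *leaves*. They partition $\mathbb R^2\setminus Z$. Each leaf is a cell, because $Q/P$ does not vanish. Each leaf lies on an orbit of $X$, so $K\setminus Z$ is a union of leaves by Lemma 3.

**Claim.** *$K$ contains only finitely many leaves.*

Let $y=u(x)$, $a<x<b$, be a leaf contained in $K$. It is bounded and monotone, so it has a limit point at each end. By maximality, both limit points lie in $Z$. Hence $F(x,u(x))$ is nonzero on $(a,b)$ and tends to $0$ at both ends. Its derivative is $G/P$, where
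$$G=PF_x+QF_y .$$
By Rolle's theorem, $G$ vanishes somewhere on the leaf. Also $G\not\equiv0$, since $F$ is not constant on the leaf.

Thus every leaf in $K$ meets the set $\{G=0\}\setminus Z$. By (F1), this set is a finite union of semialgebraic cells. On a one-dimensional cell, the points where $X$ is tangent to the cell form a semialgebraic set, hence finitely many points and subarcs. After subdividing, each cell is therefore of one of three kinds:

* a point, which lies in one leaf;
* an arc everywhere tangent to $X$, which lies in one leaf by uniqueness of solutions;
* an arc everywhere transverse to $X$, which contains at most one point of $K$ by Lemma 3.

Each cell meets at most one leaf contained in $K$, and the claim follows.

**Conclusion.** Let $R$ be a closed square containing $K$. By the claim and (F1), the compact set
$$L=K\cup(Z\cap R)=(K\setminus Z)\sqcup(Z\cap R)$$
is a finite disjoint union of cells. By Lemma 2, a homeomorphism of $\mathbb S^2$ maps the continuum $K$ onto a connected polygonal graph. Such a graph is a compact connected semialgebraic set of dimension $0$ or $1$. This proves (a). ∎

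## 4. Proof of (b)

An *oval* of a polynomial $h$ is a compact component $\gamma$ of $\{h=0\}$ on which $\nabla h\neq0$. Every oval is a limit cycle of
$$Y=(-h_y,\,h_x)-h\,\nabla h . \tag{2}$$
Indeed, $Y$ is nonzero and tangent along $\gamma$, so $\gamma$ is a periodic orbit. Along orbits of $Y$ we have $\frac{d}{dt}h^2=-2h^2|\nabla h|^2$. This is negative at all points near $\gamma$ but not on it, so $\gamma$ is isolated.

We therefore need to approximate by ovals of polynomials of bounded degree. The next lemma does this for certain sets that do not separate the plane.

**Lemma 4.** *Let $f\not\equiv0$ and $g$ be polynomials, and let $c$ be a regular value of $g-nf^2$ for every integer $n\ge1$. Let $T$ be a compact component of $A=\{f=0,\ g\ge c\}$ such that $\mathbb R^2\setminus T$ is connected. Then, for large $n$, the polynomials $g-nf^2-c$ have ovals $\gamma_n$ with $\gamma_n\to T$.*

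*Proof.* The closed sets $A_n=\{g-nf^2\ge c\}$ are smooth surfaces with boundary. They decrease with $n$, and their intersection is $A$. Let $C_n$ be the component of $A_n$ containing $T$.

By (F1), $A$ has finitely many components. So for every small $\delta>0$, the compact set $\{z:\operatorname{dist}(z,T)=\delta\}$ misses $A$. By compactness it misses $A_n$ for large $n$. Since $C_n$ is connected,
$$C_n\subset\{z:\operatorname{dist}(z,T)<\delta\}\quad\text{for all large }n. \tag{3}$$
In particular, $C_n$ is compact for large $n$. Let $\gamma_n$ be its outer boundary circle, given by (F2). It is an oval of $g-nf^2-c$, and by (3) it lies in any given neighbourhood of $T$ for large $n$.

Conversely, let $p\in T$ and $\delta>0$. Since $f\not\equiv0$, there is a point $q\notin T$ with $|p-q|<\delta$. Since $\mathbb R^2\setminus T$ is connected, some path joins $q$ to $\infty$ without meeting $T$. By (3), this path misses $C_n$ for large $n$. Then $q$ lies in the exterior of $\gamma_n$, while $p\in C_n$ does not, so $\gamma_n$ meets the segment $[p,q]$.

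Hence $\operatorname{dist}(p,\gamma_n)\to0$ for every $p\in T$. The convergence is uniform because $T$ is compact and these functions of $p$ are $1$-Lipschitz. ∎

Now let $\Gamma$ be as in (b).

**Coordinates.** Since $\dim\Gamma\le1$, some nonzero polynomial $f_0$ vanishes on $\Gamma$. Let $d$ be its degree, choose $z_0$ with $f_0(z_0)\ne0$, and put
$$\mu(z)=\frac1{z-z_0},\qquad f(w)=|w|^{2d+2}f_0(z_0+1/w).$$
Then $f$ is a nonzero polynomial. Its zero set $Z=\mu(\{f_0=0\}\cup\{\infty\})$ is a compact subset of $\mathbb R^2$ containing the continuum $K=\mu(\hat\Gamma)$. By Lemma 1, it suffices to show that $K$ is a cycle limit.

By (F1), Lemma 2 applies to $L=Z$; let $\varphi$ be the resulting homeomorphism. Through $\varphi$, regard $Z$ as a finite graph, subdivided so that $K$ is a connected subgraph. Let $N$ be the number of edges of $Z$, and fix a spanning tree $T_0$ of $K$.

**Cutting down to a tree.** Let $\varepsilon>0$. Form a set $S$ of at most $2N$ points by choosing:

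* one interior point on each edge of $K$ that is not in $T_0$;
* two interior points on each edge of $Z$ that is not in $K$, so close to its two ends that both end pieces have diameter less than $\varepsilon$.

Let $W$ be the component of $Z\setminus S$ containing $T_0$. It consists of $T_0$ and finitely many disjoint arcs, each attached to $T_0$ at one end only. These arcs are the two halves of each cut edge of $K$, and the short end pieces that start at vertices of $K$. Hence $W$ contains no simple closed curve. Its closure $\overline W$ contains $K$ and lies within distance $\varepsilon$ of $K$.

Put
$$g(w)=\prod_{s\in S}|w-s|^2,$$
with $g=1$ if $S$ is empty. For $0<c<\min_{T_0}g$, let $T_c$ be the component of $\{f=0,\ g\ge c\}$ containing $T_0$. It is a continuum contained in $W$. By Lemma 2, $\varphi(T_c)$ is therefore a polygonal tree, so $\mathbb R^2\setminus T_c$ is connected by (F3).

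Every point of $W$ is joined to $T_0$ by a path in $W$, and $g$ has a positive minimum on that path. So the sets $T_c$ increase to $W$ as $c\downarrow0$, and hence $T_c\to\overline W$.

**Conclusion.** By Sard's theorem, almost every $c$ is a regular value of all the countably many polynomials $g-nf^2$. Choose such a $c>0$ so small that $T_c$ is within Hausdorff distance $\varepsilon$ of $\overline W$. By Lemma 4, for large $n$ the polynomial
$$h=g-nf^2-c$$
has an oval within Hausdorff distance $\varepsilon$ of $T_c$, hence within $3\varepsilon$ of $K$.

This oval is a limit cycle of the field (2), whose degree is less than
$$2\deg h\le2\max(4N,\,2\deg f).$$
The bound does not depend on $\varepsilon$. Letting $\varepsilon\to0$ shows that $K$ is a cycle limit. This proves (b). ∎

## References

1. A. Belotto, *Analytic varieties as limit periodic sets*, arXiv:1109.0877.
2. A. Belotto da Silva and J. G. Espín Buendía, *Topological classification of limit periodic sets of polynomial planar vector fields*, Publ. Mat. **63** (2019), 105–123; arXiv:1702.04965.
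3. R. Diestel, *Graph Theory*, Graduate Texts in Mathematics 173, Springer.
4. L. van den Dries, *Tame Topology and O-minimal Structures*, London Math. Soc. Lecture Note Series 248, Cambridge University Press, 1998.
5. J.-P. Françoise and C. C. Pugh, *Keeping track of limit cycles*, J. Differential Equations **65** (1986), 139–157.
6. A. G. Khovanskii, *Cycles of dynamical systems on the plane and Rolle's theorem*, Siberian Math. J. **25** (1984), 502–506.
7. J.-M. Lion and P. Speissegger, *Hausdorff limits of Rolle leaves*, arXiv:1107.0648.
8. D. Panazzolo and R. Roussarie, *A Poincaré–Bendixson theorem for analytic families of vector fields*, Bol. Soc. Brasil. Mat. **26** (1995), 85–116.
9. R. Roussarie, *Bifurcations of Planar Vector Fields and Hilbert's Sixteenth Problem*, Progress in Mathematics 164, Birkhäuser, 1998.
10. R. Winkel, *A transfer principle in the real plane from nonsingular algebraic curves to polynomial vector fields*, Geom. Dedicata **79** (2000), 101–108.
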